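\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Phiw}{\Phi_{\mathrm w}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Osc}{\mathcal O}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\essinf}{ess\,inf}
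\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The endpoint weak Harnack inequality]
{The endpoint weak Harnack inequality for equations with generalized Orlicz
growth, with and without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak Harnack inequality with every exponent below
$\frac{n(p-1)}{n-p}$, and a weak-type estimate at this exponent, for unbounded
supersolutions of equations with generalized Orlicz growth. We need only an a
priori bound in a Lebesgue or Sobolev space and the continuity condition that
matches it. We then show that the a priori bound can be replaced by a smallness
condition on the infimum if and only if $(q-p)(n-1-p)<(p+\alpha)(p-1)$. Here $p$
and $q$ are the growth exponents and $\alpha$ measures the continuity in the
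space variable.
\end{abstract}

\maketitle

\section{Introduction}

We determine when unbounded supersolutions of equations with generalized Orlicz
growth satisfy the same weak Harnack inequality as supersolutions of the
$p$-Laplace equation. In our first theorem the constant depends on a Lebesgue or
Sobolev norm of the supersolution. We show that the continuity condition
matching this norm suffices for the full range of exponents and for an endpoint
estimate, however far apart the growth exponents are. In our second theorem the
constant does not depend on the supersolution at all. This is possible when the
infimum is small and the growth exponents satisfy a gap condition, which we find
exactly.

For standard growth the inequality with the optimal range of exponents goes back
to Trudinger \cite{Tru67}. Harnack inequalities for bounded solutions are proved
in \cite{BarCM15} for double phase growth and in \cite{BenK20} for generalized
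Orlicz growth. Unbounded supersolutions were treated by Harjulehto, Kinnunen and
Lukkari \cite{HarKL07} for variable exponents, and in general by Benyaiche,
Harjulehto, H\"ast\"o and Karppinen \cite{BenHHK21}, whose paper is our starting
point. They assume either (A1-$s_*$) and a bound in $L^s$ with $s\ge q-p$, or
(A1) and a bound in $W^{1,\phi}$, and they show that these continuity conditions
cannot be weakened. They obtain the inequality with a small exponent. For the
optimal range they require in addition that $s>\max\{\frac np,1\}(q-p)$ or that
$\frac{np}{n-p}>q$, respectively. The Wolff potential estimates of \cite{BenK23}
inherit these restrictions.

Savchenko, Skrypnik and Yevgenieva \cite{SavSY23} extended the inequality to De
Giorgi classes and non-logarithmic conditions. In that setting Ciani, Henriques
and Skrypnik \cite{CiaHS25} allowed every $s>0$. Both papers give only a small
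exponent, as does the recent work \cite{TraN26} on double phase functionals of
Muckenhoupt type. For the interplay of a priori bounds and continuity conditions
in regularity theory, see H\"ast\"o and Ok \cite{HasO23}.

Throughout, $\Omega\subset\Rn$ is open, $n\ge2$, and $\phi\in\Phiw(\Omega)$
satisfies (A0), (aInc)$_p$ and (aDec)$_q$ with $1<p\le q<\infty$. These
conditions are recalled in Section~\ref{sect:prelim}. We consider the equation
$-\divop f(x,\nabla u)=0$, where $f:\Omega\times\Rn\to\Rn$ is a Carath\'eodory
function with $f(x,0)=0$ and, for some $0<\nu\le\Lambda$,
\begin{equation}\label{eq:growth}
f(x,\xi)\cdot\xi\ge\nu\phi(x,|\xi|),\qquad
|f(x,\xi)|\,|\xi|\le\Lambda\phi(x,|\xi|).
\end{equation}
By the \emph{data} we mean $n,p,q,\nu,\Lambda$ and the constants in the
conditions imposed on $\phi$.

\begin{defn}
We call $u\in W^{1,\phi}_\loc(B)$ a \emph{supersolution} in a ball
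$B\subset\Omega$ if $\int_B f(x,\nabla u)\cdot\nabla\psi\,dx\ge0$ whenever
$\psi\in W^{1,\phi}(B)$ is non-negative and compactly supported in $B$.
\end{defn}

Let $\ell(p):=\frac{n(p-1)}{n-p}$ if $p<n$ and $\ell(p):=\infty$ otherwise. The
distribution of the fundamental solution of the $p$-Laplacian is described by
\[
\Theta_p(\lambda):=
\begin{cases}
\lambda^{-\ell(p)}&\text{if }p<n,\\
e^{-\lambda}&\text{if }p=n,\\
\chi_{(0,1]}(\lambda)&\text{if }p>n.
\end{cases}
\]
The best estimate one can hope for is therefore the \emph{endpoint weak Harnack
inequality}
\begin{equation}\label{eq:WH}
|\{u>\lambda m\}\cap B_{2R}|\le C\,\Theta_p(\lambda/C)\,|B_{2R}|
\qquad\text{for all }\lambda\ge1,
\end{equation}
where $m$ is essentially the infimum of $u$ over $B_R$. Integration in $\lambda$
gives
\begin{equation}\label{eq:strong}
\bigg(\fint_{B_{2R}}u^{\ell_0}\,dx\bigg)^{\frac1{\ell_0}}\le C(\ell_0)\,m
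\end{equation}
for every $\ell_0\in(0,\ell(p))$.

The first theorem is a special case of Theorem~\ref{thm:general}, which also
covers a priori bounds in weak $L^s$, $W^{1,\omega}$, $BMO$ and H\"older spaces
(Proposition~\ref{prop:cases}).

\begin{thm}[A priori bounds]\label{thm:A}
Let $u$ be a non-negative supersolution in $B_{4R}$ and
$m:=\essinf_{B_R}u+R$. Suppose that either
\begin{enumerate}
\item $\phi$ satisfies \textup{(A1-$s_*$)} and $\|u\|_{L^s(B_{4R})}\le d$, where
$s\in(0,\infty]$ and $\frac1{s_*}=\frac1s+\frac1n$; or
\item $\phi$ satisfies \textup{(A1)} and $\|\nabla u\|_{L^\phi(B_{4R})}\le d$.
\end{enumerate}
Then \eqref{eq:WH} holds with $C$ depending only on the data, $s$ and $d$. In
particular, \eqref{eq:strong} holds for every $\ell_0<\ell(p)$.
\end{thm}

Thus none of the three restrictions in \cite{BenHHK21} is needed. It remains to
ask whether the norm of $u$ is needed. The second theorem answers this question.

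\begin{thm}[No a priori bound]\label{thm:B}
Let $\omega(x,t):=t^s$ with $s\in(0,\infty)$, or let $\omega:=\phi$ and $s:=p$.
Suppose that $\phi$ satisfies \textup{(A1-$\omega$)}, and that
$\alpha:=\frac ns(q-p)$ satisfies
\begin{equation}\label{eq:gap}
(q-p)(n-1-p)<(p+\alpha)(p-1).
\end{equation}
Then there are $\epsilon_0,C>0$, depending only on the data and $s$, such that
\eqref{eq:WH} holds for every non-negative supersolution $u$ in $B_{4R}$ for
which $m:=\essinf_{B_R}u+R$ satisfies
\begin{equation}\label{eq:small}
|B_R|\;\omega^-_{B_{4R}}\Big(\frac mR\Big)\le\epsilon_0 .
\end{equation}

Both hypotheses are sharp. If \eqref{eq:gap} fails, even with equality, then
there is an equation in this class for which \eqref{eq:strong} fails for all
$\ell_0>0$ and all $\epsilon_0>0$. Whenever $q>p$, there is an equation in this
class for which \eqref{eq:strong} fails for all $\ell_0>0$ if $\epsilon_0$ is
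large.
\end{thm}

Condition \eqref{eq:gap} always holds if $p\ge n-1$. Under (A1) it reads
$(q-p)(n-p-p^2)<p^2(p-1)$, so it always holds if $n\le p(p+1)$. If
$\omega(x,t)=t^s$ with $s<n$, then \eqref{eq:small} holds in all sufficiently
small balls centered at a point where the essential limes inferior of $u$ is
finite.

For double phase growth the term $+R$ can be dropped, and the second result
covers coefficients which are merely bounded and measurable ($\alpha=0$).

\begin{cor}\label{cor:doublePhase}
Let $\phi(x,t):=t^p+a(x)t^q$, where $a\ge0$ is bounded and measurable and
\begin{equation}\label{eq:aCond}
a(x)\le La(y)+A|x-y|^\alpha\qquad\text{for all }x,y\in\Omega
\end{equation}
with some $L\ge1$ and $A,\alpha\ge0$. Let $u$ be a non-negative supersolution in
$B_{4R}$, $R\le1$. Then \eqref{eq:WH} holds with $m:=\essinf_{B_R}u$ in each of
the following cases:
\begin{enumerate}
\item $\alpha\ge(\frac ns+1)(q-p)$ and $\|u\|_{L^s(B_{4R})}\le d$, where
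$s\in(0,\infty]$;
\item $\alpha\ge\frac np(q-p)$ and $\|\nabla u\|_{L^p(B_{4R})}\le d$;
\item \eqref{eq:gap} holds and $AR^\alpha(m/R)^{q-p}\le\epsilon_0$.
\end{enumerate}
In case \textup{(3)}, $\epsilon_0$ and $C$ depend only on
$n,p,q,\nu,\Lambda,L$ and $\alpha$, and \eqref{eq:gap} is necessary.
\end{cor}

\begin{rem}
For $p<n-1$, condition \eqref{eq:gap} says that
$\frac{q-1}{p-1}<\frac{n-1+\alpha}{n-1-p}$. One may compare this with the
condition $\frac{q-1}{p-1}<\frac n{n-p}$, under which Baroni \cite{Bar26} proves
global estimates of the type \eqref{eq:WH} for the double phase Dirichlet problem
with measure data and bounded $a$. The classical condition
$\frac qp<1+\frac\alpha n$ does not imply \eqref{eq:gap}: take $n=3$, $p=1.1$,
$q=1.4$ and $\alpha=1$. For these values we construct an increasing sequence of
supersolutions whose limit is finite off a line but is not locally in $L^\ell$
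for any $\ell>0$.
\end{rem}

\begin{rem}\label{rem:R}
It was left open in \cite{BenHHK21} whether the term $+R$ is necessary. Under the
hypotheses of Theorem~\ref{thm:A} it is, and it cannot be replaced by $o(R)$; see
the end of Section~\ref{sect:example}.
\end{rem}

\begin{rem}
The numbers $2$ and $4$ in the radii play no role in the proofs. However, the
equation must hold in a larger ball than the one on the left-hand side of
\eqref{eq:strong}. Otherwise the Poisson kernel is a counter-example for $p=q=2$
and $\ell_0\ge\frac n{n-1}$.
\end{rem}

\section{Preliminaries}\label{sect:prelim}

We use the terminology of \cite{HarH19,BenHHK21}. A function
$\phi:\Omega\times[0,\infty)\to[0,\infty)$ belongs to $\Phiw(\Omega)$ if it is
non-decreasing in $t$, tends to $\phi(x,0)=0$ as $t\to0$ and to $\infty$ as
$t\to\infty$, satisfies (aInc)$_1$ below, and $\phi(\cdot,|v|)$ is measurable for
measurable $v$. For a ball $B\subset\Omega$ we write
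\[
\phi^+_B(t):=\esssup_{x\in B}\phi(x,t),\qquad
\phi^-_B(t):=\essinf_{x\in B}\phi(x,t),\qquad
\kappa(B,t):=\frac{\phi^+_B(t)}{\phi^-_B(t)}.
\]
The following conditions are understood for almost all $x$ and $y$, with
constants $\beta\in(0,1]$ and $L\ge1$.
\begin{itemize}
\item (A0): $\phi(x,\beta)\le1\le\phi(x,1/\beta)$.
\item (aInc)$_p$: $\lambda^p\phi(x,t)\le L\phi(x,\lambda t)$ for $\lambda\ge1$
and $t\ge0$.
\item (aDec)$_q$: $\phi(x,\lambda t)\le L\lambda^q\phi(x,t)$ for $\lambda\ge1$
and $t\ge0$.
\item (A1-$\omega$): $\phi(x,\beta t)\le\phi(y,t)$ for every ball $B$, $x,y\in B$
and $1\le\omega^-_B(t)\le|B|^{-1}$.
\end{itemize}
The choices $\omega(x,t)=t^s$ and $\omega=\phi$ give (A1-$s$) and (A1). The space
$L^\phi$ consists of the functions $v$ with $\int\phi(x,|v|)\,dx<\infty$ and
carries the Luxemburg norm. We have $v\in W^{1,\phi}$ if
$v,|\nabla v|\in L^\phi$.

We write $\lesssim$ for an inequality which holds up to a constant depending only
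on the data and on the fixed parameters of the statement at hand. The constant
$L$ may be enlarged. By considering rational balls and dyadic $t$, we fix a null
set outside which (aInc)$_p$ and (aDec)$_q$ hold and
$\phi^-_B(t)\lesssim\phi(x,t)\lesssim\phi^+_B(t)$ for all $t$ and all balls
$B\ni x$. The ratio $\kappa(B,t)$ increases with $B$, and
\begin{equation}\label{eq:kappa}
\kappa(B,\lambda t)+\kappa(B,t/\lambda)\lesssim\lambda^{q-p}\kappa(B,t)
\qquad\text{for }\lambda\ge1.
\end{equation}

Let $g(x,t):=\phi(x,t)/t$ and $g(x,0):=0$. For $t_1\ge0$, $t_2>0$ and
$\epsilon\in(0,1]$ we have
\begin{equation}\label{eq:young}
g(x,t_1)\,t_2\le\epsilon\phi(x,t_1)+C\epsilon^{1-q}\phi(x,t_2),
\end{equation}
as one sees by distinguishing $t_2\le\epsilon t_1$ from $t_1<t_2/\epsilon$.
Similarly,
\begin{equation}\label{eq:jensen}
\max\Big\{\frac{t_1}{t_2},\Big(\frac{t_1}{t_2}\Big)^p\Big\}
\le1+L\,\frac{\phi(x,t_1)}{\phi(x,t_2)}.
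\end{equation}

We use two standard iteration lemmas \cite[Lemmas~6.1 and~7.1]{Giu03}.
\begin{itemize}
\item[(I1)] Let $Z\ge0$ be bounded on $[\rho_1,\rho_2]$ and
$Z(\rho)\le\frac12Z(\rho')+C(\rho'-\rho)^{-N}$ whenever $\rho<\rho'$. Then
$Z(\rho_1)\le c(N)\,C(\rho_2-\rho_1)^{-N}$.
\item[(I2)] Let $Z_{i+1}\le Cb^iZ_i^{1+\gamma}$ with $b>1$, $\gamma>0$ and
$Z_0\le C^{-1/\gamma}b^{-1/\gamma^2}$. Then, by induction,
$Z_i\le b^{-i/\gamma}Z_0$.
\end{itemize}

The equation enters the proofs only through the next lemma. The freedom in the
choice of $E$ will be important.

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
Let $u$ be a supersolution in $B$ and $k\in\R$. Let $\eta:B\to[0,1]$ be Lipschitz
with compact support, and let $E$ be measurable. Then
\begin{align*}
\int_{\{u<k\}}\phi(x,|\nabla u|)\eta^q\,dx
&\lesssim\int_{\{u<k\}\cap E}g(x,|\nabla u|)(k-u)|\nabla\eta|\,dx\\
&\quad+\int_{\{u<k\}\setminus E}\phi\big(x,(k-u)|\nabla\eta|\big)\,dx .
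\end{align*}
Moreover, $\min\{u,k\}$ is a supersolution in $B$.
\end{lem}

\begin{proof}
Testing with $(k-u)_+\eta^q$ and using \eqref{eq:growth}, we get
\[
\nu\int_{\{u<k\}}\phi(x,|\nabla u|)\eta^q\,dx
\le q\Lambda\int_{\{u<k\}}g(x,|\nabla u|)(k-u)|\nabla\eta|\,\eta^{q-1}\,dx .
\]
Outside $E$ we apply \eqref{eq:young} with $\epsilon=\frac{\nu}{2q\Lambda}\eta(x)$
and absorb the first term on the left.

For the second claim, let $\psi\ge0$ be a test function and test with
$\min\{\psi,(k-u)_+/\epsilon\}$. The set where $\epsilon\psi\ge(k-u)_+$ gives a
non-positive contribution. Hence the integral of $f(x,\nabla u)\cdot\nabla\psi$
over $\{\epsilon\psi<(k-u)_+\}$ is non-negative. As $\epsilon\to0$, this set
increases to $\{u<k\}$.
\end{proof}

\section{The weak Harnack inequality}\label{sect:WH}

Our aim is the linear bound $I(t,\rho)\lesssim t$ for the truncated energy
\[
I(t,\rho):=\int_{\{u<t\}\cap B_\rho}\phi(x,|\nabla u|)\,dx .
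\]
It is well known from measure data problems \cite{BenBGGPV95} that such a bound
gives the endpoint estimate. We first prove that the level sets of $u$ decay with
some small power. We then show that this forces the high levels to carry only a
small part of the flux $\int g(x,|\nabla u|)\,dx$, which can be absorbed. In this
step $\phi^+$ and $\phi^-$ are compared only in small balls in which $u$ really
oscillates. This is why no relation between $q-p$ and the integrability of $u$
appears.

To \emph{normalize with unit $m>0$} in the ball $B_{4R}=B(x_0,4R)$ means to
replace $u$, $\phi$ and $f$ by
\[
\frac{u(x_0+Rx)}m,\qquad
\frac{\phi(x_0+Rx,\frac mRt)}{\phi^-_{B_{4R}}(\frac mR)},\qquad
\frac mR\,\frac{f(x_0+Rx,\frac mR\xi)}{\phi^-_{B_{4R}}(\frac mR)} .
\]
This preserves supersolutions and the constants in \eqref{eq:growth},
(aInc)$_p$ and (aDec)$_q$. If $\kappa(B_{4R},\frac mR)\le L$, then afterwards
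\begin{equation}\label{eq:N}
\phi^-_{B_4}(1)=1\quad\text{and}\quad\phi^+_{B_4}(1)\le L .
\end{equation}

We begin with De Giorgi's expansion of positivity, cf.\ \cite{DiBT84}. We include
the proof to show that a bound on $\kappa$ is needed in one ball only.

\begin{lem}\label{lem:expansion}
For $\theta,\lambda\in(0,1)$ there exists $\delta\in(0,1)$ with the following
property. Let $u\ge0$ be a supersolution in $B_r$ and $k>0$. Suppose that
$\kappa(B_r,t)\le L$ for $t\in[\frac{\delta k}r,\frac kr]$ and that
$|\{u\ge k\}\cap B_{\lambda r}|\ge\theta|B_r|$. Then $u\ge\delta k$ a.e.\ in
$B_{\lambda r}$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Let $Y(l,\rho):=|\{u<l\}\cap B_\rho|$. If
$\kappa(B_1,l)\le L$ and $\rho<\rho'\le1$, then Lemma~\ref{lem:cacc} with
$E=\emptyset$ and \eqref{eq:jensen} with $t_2=l$ give
\begin{equation}\label{eq:DG}
\int_{\{u<l\}\cap B_\rho}|\nabla u|^p\,dx
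\lesssim(\rho'-\rho)^{-q}\,l^p\,Y(l,\rho').
\end{equation}
Let $\delta k\le l'<l\le k$ and $\rho\ge\lambda$. The function
$\min\{(l-u)_+,l-l'\}$ vanishes on a subset of $B_\rho$ of measure at least
$\theta|B_1|$. The Sobolev--Poincar\'e and H\"older inequalities therefore yield
\[
(l-l')\,Y(l',\rho)^{1-\frac1n}
\lesssim\frac l{(\rho'-\rho)^{q/p}}\,Y(l,\rho')^{\frac1p}
\big(Y(l,\rho)-Y(l',\rho)\big)^{\frac1{p'}} .
\]
First take $\rho=\lambda':=\frac{1+\lambda}2$, $\rho'=1$, $l=2^{-j}k$ and
$l'=l/2$. Raising to the power $p'$ and summing over $0\le j<J$, we find that
$Y(2^{-J}k,\lambda')^{p'(1-1/n)}\lesssim1/J$.

Next take $l_i:=2^{-J-1}k(1+2^{-i})$ and
$\rho_i:=\lambda+2^{-i}(\lambda'-\lambda)$. Then $Y_i:=Y(l_i,\rho_i)$ satisfies
$Y_{i+1}\le Cb^iY_i^{n/(n-1)}$ with $C$ and $b$ independent of $J$. For large $J$,
(I2) gives $Y_i\to0$. This is the claim with $\delta=2^{-J-1}$.
\end{proof}

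The next proof combines the lemma with a clustering argument in the spirit of
\cite{DiBGV06}. This strategy is taken from \cite{SavSY23,CiaHS25}.

\begin{prop}\label{prop:decay}
Let $u\ge0$ be a supersolution in $B_{7/2}$ with $\essinf_{B_1}u\le1$. Suppose
that $\kappa(B_4,t)\le L$ for $t\in[1,T]$. Then
\[
|\{u>t\}\cap B_3|\le Ct^{-\delta}\qquad\text{for }t\in[1,T],
\]
where $C,\delta>0$ depend only on the data, and not on $T$.
\end{prop}

\begin{proof}
We may assume that $t\ge4$ and $\theta:=|\{u>t\}\cap B_3|>0$. By \eqref{eq:DG},
rescaled to $B_{7/2}$, we have
$\int_{\{u<t\}\cap B_{13/4}}|\nabla u|\,dx\lesssim t$. Cover $B_3$, with bounded
overlap, by balls of radius $r=2^{-J}$, $J\ge3$, centered in $B_3$. If
$\{u>t/2\}$ fills at most half of each of them, then the Poincar\'e inequality for
$\min\{(u-\frac t2)_+,\frac t2\}$ gives $\theta\le C_1r$. We choose the least
$J\ge3$ with $C_12^{-J}<\theta$. Then $r\gtrsim\theta$, and $\{u>t/2\}$ fills more
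than half of some ball $B(y,r)$ with $y\in B_3$.

Set $k_i:=\delta_1^i\,rt/2$, where $\delta_1$ is small enough for the following
applications of Lemma~\ref{lem:expansion}, and suppose that $k_{J-1}\ge4$. We
apply the lemma in $B(y,2^{i+2}r)$ with $\lambda=\frac12$, $\theta=\frac124^{-n}$
and $k=k_i$, successively for $i=0,\dots,J-3$. This gives $u\ge k_{i+1}$ in
$B(y,2^{i+1}r)$, and finally $u\ge k_{J-2}$ in $B(y,\frac14)$. One more
application, in $B_{7/2}$, gives $u\ge k_{J-1}$ in $B_{13/4}$. These applications
are legitimate, since they use $\kappa$ only on $[k_{J-1}/4,t]\subset[1,T]$. The
conclusion contradicts $\essinf_{B_1}u\le1$.

Hence $k_{J-1}<4$. With $N:=\log_2(2/\delta_1)$ this gives
$t\le8r^{-N}\lesssim\theta^{-N}$.
\end{proof}

We need the following covering lemma both in $\Rn$ and on spheres. Let $X$ be
$\Rn$ or a sphere $\partial B_\rho$ with $2<\rho<3$. Let $\mu$ be the Lebesgue or
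the surface measure on $X$, and let $D(x,r):=X\cap B(x,r)$. Given
$v\in W^{1,1}_\loc(B_4)$, we consider only spheres on which $v$ is a Sobolev
function with tangential gradient bounded by $|\nabla v|$, and which meet the
exceptional set of $\phi$ in a $\mu$-null set. Almost every sphere has these
properties. We fix $\sigma\in(0,1]$ and define the mean oscillation
\[
\Osc(v,D):=\min_{c\in\R}\bigg(\fint_D|v-c|^\sigma\,d\mu\bigg)^{\frac1\sigma}.
\]
A priori information will be used in the form
\begin{equation}\label{eq:O}
\kappa(B_r,t)\le L\quad\text{for all balls }B_r\subset B_4
\text{ and }1\le t\le\frac{\Osc(v,B_r)}r .
\end{equation}
Here the balls may have any center. The condition is unchanged when $v$ is
replaced by $\pm v+c$.

\begin{lem}\label{lem:cover}
Let $t>0$ and $0<r\le\frac15$, and let $E\subset X\cap\{v\ge t\}$ be measurable.
Suppose that every $x\in E$ satisfies $B(x,5r)\subset B_4$ and
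$\mu(\{v>\frac t2\}\cap D(x,r))\le\frac12\mu(D(x,r))$. Then there are disjoint
sets $D_i=D(x_i,r_i)$ with $x_i\in E$ and $r_i\le r$ such that, with
$B^i:=B(x_i,5r_i)$ and $D_i':=D_i\cap\{\frac t2<v<t\}$,
\begin{align}
\mu(D_i)\,\phi^-_{B^i}(t)&\lesssim r^p\int_{D_i'}\phi(x,|\nabla v|)\,d\mu,
\label{eq:cover1}\\
\int_E\phi(x,t)\,d\mu&\lesssim
r^p\sum_i\kappa(B^i,t)\int_{D_i'}\phi(x,|\nabla v|)\,d\mu .\label{eq:cover2}
\end{align}
If $X=\Rn$ and \eqref{eq:N} and \eqref{eq:O} hold, then
$\kappa(B^i,t)\lesssim1+t^{-q}$.
\end{lem}

\begin{proof}
Let $w:=\min\{\max\{v,\frac t2\},t\}$ and let $x\in E$ be a Lebesgue point of $w$.
Put $o_j:=\Osc(w,D(x,2^{-j}r))$, and let $c_j$ attain this minimum. Since $\mu$ is
doubling, $|c_j-c_{j+1}|\lesssim o_j$. Since $w=\frac t2$ on half of $D(x,r)$, we
have $|c_0-\frac t2|\lesssim o_0$. Finally, $c_j\to w(x)=t$. Thus
$t\lesssim\sum_jo_j$, and so $o_j\gtrsim2^{-j}t$ for some $j$. The $5r$-covering
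theorem now provides disjoint sets $D_i$ such that the balls $B^i$ cover almost
all of $E$ and
\[
\Osc(w,D_i)\gtrsim t\,r_i/r .
\]

By the Poincar\'e inequality, $\fint_{D_i}|\nabla w|\,d\mu\ge ct/r$ for some
$c>0$. We average \eqref{eq:jensen} with $t_1=|\nabla w|$ and $t_2=\frac{ct}{2r}$
over $D_i$, and obtain
\[
\fint_{D_i}\phi(x,|\nabla w|)\,d\mu
\gtrsim\phi^-_{B^i}\Big(\frac tr\Big)\gtrsim r^{-p}\phi^-_{B^i}(t).
\]
This is \eqref{eq:cover1}. Inequality \eqref{eq:cover2} follows, because its
left-hand side is at most a constant times $\sum_i\mu(D_i)\phi^+_{B^i}(t)$.

If $X=\Rn$, then $\Osc(v,B^i)\gtrsim\Osc(w,D_i)\gtrsim tr_i$. Hence
$\Osc(v,B^i)/(5r_i)\ge c't$ for some $c'\in(0,1)$. If $c't\ge1$, then
$\kappa(B^i,t)\lesssim1$ by \eqref{eq:O} and \eqref{eq:kappa}. If $c't<1$, then
$\kappa(B^i,t)\lesssim1+t^{-q}$ by \eqref{eq:N} and \eqref{eq:kappa}.
\end{proof}

We come to the central step: any power decay improves to the linear energy bound.

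\begin{prop}\label{prop:flux}
Assume \eqref{eq:N}. Let $u$ be a supersolution in $B_4$ which is non-negative in
$B_3$ and satisfies $|\{u>t\}\cap B_3|\le C_0t^{-\delta}$ for all $t\ge1$. Suppose
that $u$ satisfies \eqref{eq:O}, or that $u\le T$ and $\kappa(B_4,t)\le L$ for
$t\in[1,T]$. Then
\[
I(t,\tfrac52)\le Ct\qquad\text{for all }t\ge1,
\]
where $C$ depends only on the data, $\sigma$, $C_0$ and $\delta$.
\end{prop}

\begin{proof}
The quantity $M(\rho):=\sup_{t\ge1}I(t,\rho)/t$ is finite for $\rho\le3$, since
$u\in W^{1,\phi}_\loc(B_4)$. Let $\frac52\le\rho<\rho'\le3$, $h:=\rho'-\rho$ and
$B:=B_{\rho+h/2}$. Lemma~\ref{lem:cacc} with $E=\Rn$ gives
\begin{equation}\label{eq:M}
M(\rho)\lesssim\frac1h\int_Bg(x,|\nabla u|)\,dx .
\end{equation}

For $t\ge2$ let $r:=C_1t^{-\delta/n}$, with $C_1$ such that
$|\{u>\frac t2\}\cap B_3|\le\frac12|B_r|$. Let $K\ge2$ be so large that
$C_1K^{-\delta/n}\le h/10$. For $t\ge K$ we may apply Lemma~\ref{lem:cover} to
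$E=\{u\ge t\}\cap B$, and the balls $B^i$ lie in $B_{\rho'}$. Under either
hypothesis, $E$ is empty or $\kappa(B^i,t)\lesssim1$. With $\gamma:=\delta p/n$ we
obtain
\[
\int_{\{u\ge t\}\cap B}\phi(x,t)\,dx\lesssim t^{-\gamma}I(t,\rho')
\le t^{1-\gamma}M(\rho').
\]
Hence \eqref{eq:young} with $t_2=t$ and $\epsilon=t^{-\gamma/q}$ yields
\[
\int_{\{t\le u<2t\}\cap B}g(x,|\nabla u|)\,dx
\lesssim\big(\epsilon+\epsilon^{1-q}t^{-\gamma}\big)M(\rho')
=2t^{-\gamma/q}M(\rho').
\]
For the low levels, \eqref{eq:young} with $t_2=1$ and $\epsilon=K^{-2}$ yields
\[
\int_{\{u<K\}\cap B}g(x,|\nabla u|)\,dx\lesssim K^{-1}M(\rho')+K^{2q}.
\]
We sum over $t=2^jK$, $j\ge0$, and insert the result in \eqref{eq:M}:
\[
M(\rho)\le\frac Ch\big(K^{-1}+K^{-\gamma/q}\big)M(\rho')+\frac ChK^{2q}.
\]
If $K$ is a large constant times a suitable negative power of $h$, this becomes
$M(\rho)\le\frac12M(\rho')+Ch^{-N}$. Now (I1) gives $M(\frac52)\le C$.
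\end{proof}

\begin{lem}\label{lem:endpoint}
Assume \eqref{eq:N}. Suppose that $I(t,2)\le C_0t$ for all $t\ge1$ and that
$|\{u>K\}\cap B_2|\le\frac12|B_2|$ for some $K\ge1$. Then \eqref{eq:WH} holds with
$R=m=1$ and $C$ depending only on the data, $C_0$ and $K$.
\end{lem}

\begin{proof}
For $t\ge2K$ let $w:=(\min\{u,t\}-K)_+$. This function vanishes on half of $B_2$
and is at least $t/2$ on $\{u>t\}$. By \eqref{eq:jensen},
$\int_{B_2}|\nabla w|^p\,dx\lesssim t$. Let $Y:=|\{u>t\}\cap B_2|$. If $p<n$, then
the Sobolev inequality gives $t^pY^{1-p/n}\lesssim t$, that is,
$Y\lesssim t^{-\ell(p)}$. If $p=n$, then Trudinger's inequality gives
$Y\exp\big(c(t^{1-1/n})^{n/(n-1)}\big)\lesssim1$, that is, $Y\lesssim e^{-ct}$. If
$p>n$ and $Y>0$, then Morrey's inequality gives $t^p\lesssim t$, so $t\lesssim1$.
\end{proof}

A bound on $\nabla u$ controls the oscillation of $u$ but not its size. The next
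result allows us to pass from one to the other by subtracting a constant.

\begin{prop}\label{prop:lower}
Assume \eqref{eq:N}. Let $v$ be a supersolution in $B_4$ which satisfies
\eqref{eq:O} and $\fint_{B_4}|v|^\sigma\,dx\le1$. Then $v\ge-C$ a.e.\ in
$B_{7/2}$, where $C$ depends only on the data and $\sigma$.
\end{prop}

\begin{proof}
Let $w:=-v$, and for $k\ge0$ put
\[
Y(k,\rho):=|\{w>k\}\cap B_\rho|\lesssim k^{-\sigma},\qquad
Z(k,\rho):=\int_{\{w>k\}\cap B_\rho}\phi(x,|\nabla w|)\,dx .
\]
Let $\frac72\le\rho<\rho'<4$, $h:=\rho'-\rho$ and $B:=B_{\rho+h/2}$.
Lemma~\ref{lem:cacc} with $E=\emptyset$ gives
\begin{equation}\label{eq:low1}
Z(k,\rho)\lesssim h^{-q}\int_B\phi\big(x,(w-k)_+\big)\,dx .
\end{equation}
Let $l>0$, and define $r$ by $|B_r|=2Y(k+\frac l2,\rho')$. Suppose that
\begin{equation}\label{eq:proviso}
Y(k+\tfrac l2,\rho')\le\tfrac12|B_{h/10}| ,
\end{equation}
so that $r\le h/10$. We apply Lemma~\ref{lem:cover} to $w-k$ with $t=2^jl$ and
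$E=\{w-k\ge t\}\cap B$, and sum over $j\ge0$. The sets $\{\frac t2<w-k<t\}$ are
disjoint, and so
\begin{equation}\label{eq:low2}
\int_{\{w\ge k+l\}\cap B}\phi(x,w-k)\,dx
\lesssim(1+l^{-q})\,Y(k+\tfrac l2,\rho')^{\frac pn}\,Z(k,\rho').
\end{equation}
This is trivially true if $r=0$.

Take $k=0$ and $l=K\ge1$. Then \eqref{eq:low1} and \eqref{eq:low2} give
$Z(0,\rho)\lesssim h^{-q}\big(K^q+K^{-\sigma p/n}Z(0,\rho')\big)$. We let $K$ be a
large constant times a suitable negative power of $h$, which also ensures
\eqref{eq:proviso}. By (I1) we conclude that $Z(0,\frac{15}4)\lesssim1$.

Next, \eqref{eq:low1} at the level $k+l$ and \eqref{eq:low2} show that, under
\eqref{eq:proviso},
\begin{equation}\label{eq:low3}
Z(k+l,\rho)\lesssim h^{-q}(1+l^{-q})\,Y(k+\tfrac l2,\rho')^{\frac pn}\,Z(k,\rho').
\end{equation}
In particular, $Z(K,\frac{29}8)\lesssim K^{-\sigma p/n}$ for large $K$. If $K$ is
large and $k\ge K$, then $(w-k)_+$ vanishes on half of $B_{\rho'}$. When
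$Z(k,\rho')\le1$, the Poincar\'e inequality and \eqref{eq:jensen} with
$t_2=Z(k,\rho')^{1/q}$ give
\begin{equation}\label{eq:low4}
l\,Y(k+\tfrac l2,\rho')\lesssim\int_{\{w>k\}\cap B_{\rho'}}|\nabla w|\,dx
\lesssim Z(k,\rho')^{\frac1q}.
\end{equation}

Let $Z_i:=Z(K+2-2^{1-i},\frac72+2^{-i-3})$. By \eqref{eq:low3} and
\eqref{eq:low4}, $Z_{i+1}\le Cb^iZ_i^{1+\gamma}$ with $\gamma:=\frac p{nq}$,
provided that $Z_i\le c\,2^{-iq(n+1)}$ for a small constant $c$, which guarantees
\eqref{eq:proviso}. We may assume that $b^{1/\gamma}\ge2^{q(n+1)}$. If $K$ is a
large enough constant, then $Z_0$ is small, and the induction in (I2) gives
$Z_i\le b^{-i/\gamma}Z_0$ together with the proviso at every step. Thus
$Z(K+2,\frac72)=0$, and \eqref{eq:low4} shows that $w\le K+3$ in $B_{7/2}$.
\end{proof}

We can now prove the general form of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:general}
Let $\tau\ge0$ and $\sigma\in(0,1]$, and let $u\in L^\sigma(B_{4R})$ be a
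non-negative supersolution in $B_{4R}$. Suppose that, for every ball
$B_r\subset B_{4R}$ and $t>0$,
\begin{equation}\label{eq:hyp}
\kappa(B_r,t)\le L\qquad\text{when}\quad
\tau\le t\le\max\Big\{\tau,\frac{\Osc(u,B_r)}r\Big\}.
\end{equation}
Then \eqref{eq:WH} holds for every $m\ge\essinf_{B_R}u+\tau R$, with $C$ depending
only on $n,p,q,\nu,\Lambda,L$ and $\sigma$.
\end{thm}

\begin{proof}
The case $m=0$ follows by letting $m\to0^+$, so let $m>0$. Put
$T:=\max\{\tau R,\Osc(u,B_{4R})\}$. If $T=0$, then $u$ is constant, so let $T>0$.
By \eqref{eq:hyp} and \eqref{eq:kappa}, $\kappa(B_{4R},t)\lesssim1$ for
$\tau\le t\le T/R$.

Let $c$ attain the minimum in $\Osc(u,B_{4R})$. After normalization with unit $T$,
the function $u-c$ satisfies the hypotheses of Proposition~\ref{prop:lower}. Hence
$u\ge c-CT$ in $B_{7R/2}$. Consequently $v:=u-\essinf_{B_{7R/2}}u$ satisfies
$0\le v\le|u-c|+CT$ in $B_{7R/2}$, and so
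\[
\fint_{B_{7R/2}}v^\sigma\,dx\lesssim T^\sigma
\qquad\text{and}\qquad
\essinf_{B_R}v+\tau R\le C_1T .
\]

We now normalize $v$ with unit $m':=\min\{m,C_1T\}\ge\essinf_{B_R}v+\tau R$, and
set $T':=C_1T/m'\ge1$. Then \eqref{eq:N} and \eqref{eq:O} hold,
$\essinf_{B_1}v\le1$, and $\kappa(B_4,t)\lesssim1$ for $t\in[1,T']$.
Proposition~\ref{prop:decay} and Chebyshev's inequality give, for $t\ge1$,
\[
|\{v>t\}\cap B_3|\lesssim
\begin{cases}
\min\{t,T'\}^{-\delta}\le t^{-\delta/2}&\text{if }t\le(T')^2,\\
(T'/t)^\sigma\le t^{-\sigma/2}&\text{if }t>(T')^2.
\end{cases}
\]
Proposition~\ref{prop:flux} and Lemma~\ref{lem:endpoint} therefore apply. In the
original variables, $v$ satisfies \eqref{eq:WH} with $m'$ in place of $m$. Since
$u\le v+m$ and $m'\le m$, the claim follows.
\end{proof}

\section{Supersolutions with small infimum}\label{sect:small}

Without an a priori bound, the decay of the level sets has to be produced level by
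level. We do this on suitably chosen spheres, where the Sobolev inequality is
stronger. The idea of working on spheres, with a radial cut-off function adapted
to $u$, is due to Bella and Sch\"affner \cite{BelS21}; see also \cite{HirS21}.

\begin{thm}\label{thm:small}
Let $\alpha\ge0$ satisfy \eqref{eq:gap}. There exist $\epsilon_1\in(0,1]$ and
$C>0$, depending only on $n,p,q,\nu,\Lambda,L$ and $\alpha$, with the following
property. Suppose that $\phi^-_{B_4}(1)=1$, and that one of the following holds
for all balls $B_r\subset B_4$ and all $t\ge1$:
\begin{enumerate}
\item[(i)] $\kappa(B_r,t)\le L\big(1+r^\alpha(\epsilon_1t)^{q-p}\big)$;
\item[(ii)]
$\kappa(B_r,t)\le L\big(1+(\epsilon_1r^n\phi^-_{B_r}(t))^{\frac{q-p}p}\big)$,
and $\alpha=\frac np(q-p)$.
\end{enumerate}
Then every non-negative supersolution $u$ in $B_4$ with $\essinf_{B_1}u\le1$
satisfies \eqref{eq:WH} with $R=m=1$.
\end{thm}

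\begin{proof}
By \eqref{eq:gap} we can fix $\theta>\frac{q-p}{p+\alpha}$ with
$\theta(n-1-p)<p-1$. We put
$\gamma:=\min\{\theta p,\ \theta(p+\alpha)-(q-p)\}>0$ and fix $\epsilon>0$ with
\[
2\epsilon<\min\Big\{\frac\gamma q,\ p-1,\ p-1-\theta(n-1-p)\Big\}.
\]
We will choose large integers $j_0$ and $j_1\ge j_0+2$, in this order. Let
$K:=2^{j_0}$, $T:=2^{j_1}$ and $\epsilon_1:=T^{-q}$. The implicit constants below
do not depend on $T$.

\emph{Step 1: levels up to $T$.}
In both cases $\kappa(B_4,t)\lesssim1$ for $t\in[1,T]$, and in particular
\eqref{eq:N} holds. Propositions~\ref{prop:decay} and~\ref{prop:flux}, applied to
the supersolution $\min\{u,T\}$, give
\begin{equation}\label{eq:start}
|\{u>t\}\cap B_3|\lesssim t^{-\delta}
\quad\text{and}\quad I(t,\tfrac52)\lesssim t
\qquad\text{for }t\in[1,T].
\end{equation}
For $k\ge j_0$, let $G_k$ be the set of radii $\rho\in(2,\frac52)$ such that
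$S:=\partial B_\rho$ is admissible in Lemma~\ref{lem:cover},
$\mu(\{u>K\}\cap S)\le\frac12\mu(S)$, and
\[
\int_{\{u<2^j\}\cap S}\phi(x,|\nabla u|)\,d\mu\le2^{j(1+2\epsilon)}
\qquad\text{for }j_0\le j\le k .
\]
By \eqref{eq:start} and Chebyshev's inequality,
$|(2,\frac52)\setminus G_{j_1}|\lesssim K^{-\delta}+\sum_{j\ge j_0}2^{-2j\epsilon}$.
Thus, if $j_0$ is large, then $|G_{j_1}|\ge\frac38$ and
$|\{u>K\}\cap B_2|\le\frac12|B_2|$.

\emph{Step 2: estimates on a good sphere.}
Let $\rho\in G_k$, $S:=\partial B_\rho$ and $t=2^j$ with $j_0+2\le j\le k$. The
function $w:=(\min\{u,\frac t2\}-K)_+$ vanishes on half of $S$ and is at least
$t/4$ on $\{u>\frac t2\}$. By \eqref{eq:jensen},
$\int_S|\nabla w|^p\,d\mu\lesssim t^{1+2\epsilon}$. We use the
Sobolev--Poincar\'e inequality on $S$ with exponent
$p_1:=\frac{(n-1)p}{n-1-p}$ if $p<n-1$, and with a sufficiently large $p_1$
otherwise. By the choice of $\epsilon$, it gives
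\[
\mu(\{u>\tfrac t2\}\cap S)\lesssim t^{-\frac{p_1}p(p-1-2\epsilon)}
\le t^{-\theta(n-1)} .
\]
Hence Lemma~\ref{lem:cover} applies to $E=\{u\ge t\}\cap S$ with
$r:=C_1t^{-\theta}$, where $C_1$ does not depend on $K$. We now fix $j_0$ so large
that also $C_1K^{-\theta}\le\frac15$. From here on constants may depend on $K$.

We claim that $\kappa(B^i,t)\lesssim1+r^\alpha t^{q-p}$. This is clear in case
(i). In case (ii), \eqref{eq:cover1} and the inequality
$\theta(n-1-p)+1+2\epsilon\le p$ give
\[
r_i^n\,\phi^-_{B^i}(t)\lesssim r^{p+1}t^{1+2\epsilon}\lesssim r^nt^p,
\]
and the claim follows since $\alpha=\frac np(q-p)$. By \eqref{eq:cover2} we
conclude that
\begin{equation}\label{eq:sphere1}
\int_{\{u\ge t\}\cap S}\phi(x,t)\,d\mu
\lesssim r^p(1+r^\alpha t^{q-p})\,t^{1+2\epsilon}
\lesssim t^{1+2\epsilon-\gamma}\le t .
\end{equation}
If $j<k$, then \eqref{eq:young} with $t_2=t$ and parameter $t^{-\gamma/q}$ gives
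\[
\int_{\{t\le u<2t\}\cap S}g(x,|\nabla u|)\,d\mu\lesssim t^{2\epsilon-\gamma/q}.
\]
These bounds are summable in $j$. On $\{u<4K\}$ we use
$g(x,|\nabla u|)\lesssim1+\phi(x,|\nabla u|)$ and the definition of $G_k$.
Altogether, uniformly in $k\ge j_0+2$ and $\rho\in G_k$,
\begin{equation}\label{eq:sphere2}
\int_{\{u<2^k\}\cap S}g(x,|\nabla u|)\,d\mu\lesssim1 .
\end{equation}

\emph{Step 3: gaining one level.}
Let $H\subset G_k$ have positive measure, and define
$\eta(x):=|H\cap(|x|,\infty)|/|H|$. This is a Lipschitz function which equals $1$
for $|x|\le\inf H$, vanishes for $|x|\ge\frac52$, and satisfies
$|\nabla\eta(x)|=\chi_H(|x|)/|H|$ a.e. We apply Lemma~\ref{lem:cacc} at the level
$2^{k+1}$ with $E=\{u<2^k\}$, and integrate in polar coordinates. By
\eqref{eq:sphere2} and by \eqref{eq:sphere1} with $t=2^k$,
\begin{equation}\label{eq:gain}
I(2^{k+1},\inf H)\le C_2\,2^k|H|^{1-q},
\end{equation}
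where $C_2$ is independent of $k$, $H$ and $T$.

\emph{Step 4: induction.}
We fix $j_1$ so large that $(1+C_2)\sum_{k\ge j_1}2^{-k\epsilon/q}\le\frac18$.
Starting from $F_{j_1}:=G_{j_1}$, we construct decreasing sets $F_k\subset G_k$
with
\[
|F_k\setminus F_{k+1}|\le(1+C_2)\,2^{-k\epsilon/q},
\]
so that $|F_k|\ge\frac14$ for all $k\ge j_1$. Given $F_k$, choose $\rho_k$ such
that $H:=F_k\cap(\rho_k,\infty)$ has measure $2^{-k\epsilon/q}$. By
\eqref{eq:gain}, $I(2^{k+1},\rho_k)\le C_22^{k(1+\epsilon)}$. Chebyshev's
inequality shows that the radii in $G_k\cap(2,\rho_k)$ which do not belong to
$G_{k+1}$ have measure at most $C_22^{-k\epsilon}$. Hence
$F_{k+1}:=F_k\cap G_{k+1}\cap(2,\rho_k)$ has the required properties.

Finally, we use \eqref{eq:gain} with $H=F_k$. It gives
$I(2^{k+1},2)\lesssim2^k$ for all $k\ge j_1$. Together with \eqref{eq:start}, this
shows that $I(t,2)\lesssim t$ for all $t\ge1$. Lemma~\ref{lem:endpoint} completes
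the proof.
\end{proof}

\section{Special cases}\label{sect:special}

We derive the results of the introduction from Theorems~\ref{thm:general}
and~\ref{thm:small}.

\begin{lem}\label{lem:A1}
Let $\omega$ be non-decreasing in $t$ and satisfy \textup{(A0)} and
\textup{(aInc)}$_s$ for some $s>0$. If $\phi$ satisfies \textup{(A1-$\omega$)},
then, for all balls $B\subset\Omega$ and $t\ge1$,
\[
\kappa(B,t)\lesssim1+\big(|B|\,\omega^-_B(t)\big)^{\frac{q-p}s}.
\]
\end{lem}

\begin{proof}
Let $\lambda:=\max\{1,(L|B|\omega^-_B(t))^{1/s}\}$, so that
$\omega^-_B(t/\lambda)\le|B|^{-1}$. If $\omega^-_B(t/\lambda)\ge1$, then
$\kappa(B,t/\lambda)\lesssim1$ by (A1-$\omega$) and (aDec)$_q$. Otherwise
$1\le t\lesssim\lambda$ by (A0) of $\omega$, while $\kappa(B,1)\lesssim1$ by (A0)
of $\phi$. In both cases \eqref{eq:kappa} gives
$\kappa(B,t)\lesssim\lambda^{q-p}$.
\end{proof}

Theorem~\ref{thm:A} follows from Theorem~\ref{thm:general} and the first two cases
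of the next proposition.

\begin{prop}\label{prop:cases}
Let $u\in W^{1,1}_\loc(B_{4R})$. In each of the following cases, with norms taken
over $B_{4R}$, there is $\sigma\in(0,1]$ such that $u\in L^\sigma(B_{4R})$ and
\eqref{eq:hyp} holds with $\tau=1$ and a constant independent of $R$:
\begin{enumerate}
\item $\phi$ satisfies \textup{(A1-$s_*$)} and $\|u\|_{L^{s,\infty}}\le d$, where
$s\in(0,\infty]$;
\item $\phi$ satisfies \textup{(A1-$\omega$)} and $\|\nabla u\|_{L^\omega}\le d$,
where $\omega\in\Phiw(\Omega)$ satisfies \textup{(A0)} and
\textup{(aDec)}$_{q_1}$ for some $q_1<\infty$;
\item $\phi$ satisfies \textup{(A1-$n$)} and $[u]_{BMO}\le d$;
\item $\phi$ satisfies \textup{(A1-$\frac n{1-\gamma}$)} and
$[u]_{C^{0,\gamma}}\le d$, where $\gamma\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
The value $t=1$ is covered by (A0). By Lemma~\ref{lem:A1}, it suffices to show
that $|B_r|\,\omega^-_{B_r}(t)\lesssim1$ for $t:=\Osc(u,B_r)/r$, where $\omega$ is
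the function in the relevant (A1-$\omega$) condition. In case (1) we take
$\sigma=\min\{\frac s2,1\}$ and get $t\lesssim r^{-1-n/s}=r^{-n/s_*}$. In the
other cases we take $\sigma=1$. In (3) and (4) we have $t\lesssim r^{-1}$ and
$t\lesssim r^{\gamma-1}$, respectively. In case (2), the Poincar\'e inequality
gives $t\lesssim\fint_{B_r}|\nabla u|\,dx$. Arguing with \eqref{eq:jensen} as in
Lemma~\ref{lem:cover}, now with exponent $1$, we obtain
$\omega^-_{B_r}(t)\lesssim\fint_{B_r}\omega(x,|\nabla u|)\,dx\lesssim|B_r|^{-1}$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:B}]
We normalize with unit $m$. Since $m/R\ge1$, Lemma~\ref{lem:A1} applies to all
normalized values $t\ge1$. If $\omega(x,t)=t^s$, then the lemma and
\eqref{eq:small} give
$\kappa(B_r,t)\lesssim1+r^\alpha(\epsilon_0^{1/s}t)^{q-p}$ in the normalized
variables. If $\omega=\phi$, they give
$\kappa(B_r,t)\lesssim1+(\epsilon_0r^n\phi^-_{B_r}(t))^{(q-p)/p}$. The implicit
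constants do not depend on $\epsilon_0$. So Theorem~\ref{thm:small} applies with
$\epsilon_0:=\epsilon_1^s$ or $\epsilon_0:=\epsilon_1$, respectively.
\end{proof}

For variable exponents, the dependence on $\|u\|_{L^s}$ in
\cite{HarKL07,BenHHK21} can be replaced by a very mild bound on the infimum.

\begin{cor}
Let $\phi(x,t):=t^{p(x)}$, where $p(\cdot)$ is $\log$-H\"older continuous and
$1<p^-\le p^+<\infty$. For every $N>0$ there exist $R_0,C>0$ with the following
property. If $R\le R_0$ and $u$ is a non-negative supersolution in $B_{4R}$ with
$\essinf_{B_R}u\le R^{-N}$, then \eqref{eq:WH} holds with $p=p^-$ and
$m=\essinf_{B_R}u+R$.
\end{cor}

\begin{proof}
By $\log$-H\"older continuity, $\phi$ satisfies (A1-$s$) for every $s>0$. Choose
$s<\frac n{N+1}$ so small that \eqref{eq:gap} holds with $p=p^-$ and $q=p^+$. Then
$|B_R|(m/R)^s\lesssim R^{n-s(N+1)}$, so \eqref{eq:small} holds for small $R$.
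\end{proof}

\section{The double phase case and counter-examples}\label{sect:example}

For $\phi(x,t)=t^p+a(x)t^q$, condition \eqref{eq:aCond} implies that
\begin{equation}\label{eq:dp}
\kappa(B_r,t)\le L+A(2r)^\alpha t^{q-p}\qquad\text{for all }t>0 .
\end{equation}

\begin{proof}[Proof of the inequality in Corollary~\ref{cor:doublePhase}]
In case (1), with $\sigma=\min\{s,1\}$, we have
$\Osc(u,B_r)/r\lesssim r^{-1-n/s}$. In case (2) we have
$\Osc(u,B_r)/r\lesssim r^{-n/p}$. Since $r\le4$, \eqref{eq:dp} shows that
\eqref{eq:hyp} holds with $\tau=0$, and Theorem~\ref{thm:general} applies. In case
(3) we normalize with unit $m$, or with an arbitrarily small unit if $m=0$. Then
\eqref{eq:dp} becomes condition (i) of Theorem~\ref{thm:small}, provided that
$\epsilon_0=\epsilon_1^{q-p}$.
\end{proof}

We turn to sharpness. The idea is to alternate the two phases in thin cylindrical
shells. Across the shells the medium then has $p$-growth, and along them it has
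$q$-growth. The flux that escapes along the shells acts as an absorption term, as
in the equation $\Delta_pU=|x'|^\alpha U^{q-1}$ in $\R^{n-1}$. Part (b) below
imitates the Keller--Osserman blow-up for such equations \cite{Kel57,Oss57}. The
threshold in part (a) corresponds to the Brezis--V\'eron exponent for removable
singularities \cite{BreV80}. Singularities along a line are familiar from
anisotropic $(p,q)$-growth \cite{Gia87}.

\begin{prop}\label{prop:example}
Let $1<p<q$ and $\alpha\ge0$. For each of the following statements there exist a
bounded $a\ge0$ satisfying \eqref{eq:aCond} and an $f$ satisfying
\eqref{eq:growth} with $\phi(x,t)=t^p+a(x)t^q$ in $\Omega=B_4$ for which it is
true.
\begin{enumerate}
\item[(a)] If \eqref{eq:gap} fails, then for all $R\in(0,1]$ and $\epsilon>0$
there is an increasing sequence of non-negative Lipschitz supersolutions $u_k$
such that $\essinf_{B_R}u_k\le\epsilon$ and $\int_{B_R}u_k^\ell\,dx\to\infty$ for
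every $\ell>0$.
\item[(b)] There is an increasing sequence of non-negative Lipschitz
supersolutions $u_k$ such that $\sup_k\essinf_{B_1}u_k<\infty$ and $u_k=k$ in
$B_{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=(x',z)\in\R^{n-1}\times\R$, $\rho:=|x'|$ and $e_\rho:=(x'/\rho,0)$. Let
$\rho_*:=0$ for (a) and $\rho_*:=\frac12$ for (b). For $j\ge0$ put
\[
\rho_j:=\rho_*+2^{-j-2},\qquad h_j:=2^{-j-4},\qquad\rho_j':=\rho_j-h_j ,
\]
so that $\rho_j'$ is the midpoint of $[\rho_{j+1},\rho_j]$. Let
$Q:=\bigcup_j(\rho_{j+1},\rho_j')$. We define
$a(\rho):=\dist(\rho,\R\setminus Q)^\alpha$ for $\rho\in Q$ and $a(\rho):=0$
otherwise. Then \eqref{eq:aCond} holds, and $a\in C^{0,\alpha}$ if
$0<\alpha\le1$. With $g(\rho,t)=t^{p-1}+a(\rho)t^{q-1}$ and $\xi=(\xi',\xi_n)$, we
set
\[
f(x,\xi):=\bigg(g\Big(\rho,\frac{|\xi'|}{5-z}\Big)\frac{\xi'}{|\xi'|},\ \
(5+z)\,g(\rho,|\xi_n|)\sgn\xi_n\bigg).
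\]
Since $1<5\pm z<9$ in $B_4$, this field satisfies \eqref{eq:growth}.

Given $W_0>0$, we construct functions $W$, $P$ and $U$ on $(\rho_*,4]$ from the
outside in. They are linked by
\[
\rho^{n-2}g(\rho,P(\rho))=W(\rho),\qquad U(\rho)=\int_\rho^4P(\rho')\,d\rho' .
\]
The function $W$ is continuous. It equals $W_0$ on $[\rho_0',4]$ and a constant
$W_j$ on $[\rho_j',\rho_j]$, and
\[
W'(\rho)=-\rho^{n-2}a(\rho)\,U(\rho_j')^{q-1}
\qquad\text{on }(\rho_{j+1},\rho_j').
\]
This determines the three functions, one interval after another. Both $W$ and $U$
are locally Lipschitz and non-increasing, and
$-W'\le\rho^{n-2}g(\rho,U)$ a.e.

Let $u(x):=(5-z)U(\rho)$ for $\rho>\rho_*$. Then
$\nabla u=-(5-z)Pe_\rho-Ue_n$, and so
\[
f(x,\nabla u)=-\rho^{2-n}We_\rho-(5+z)\,g(\rho,U)\,e_n .
\]
In the sense of distributions in $\{\rho>\rho_*\}\cap B_4$ it follows that
\[
-\divop f(x,\nabla u)=\rho^{2-n}W'+g(\rho,U)\ge0 .
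\]
As $f(x,\nabla u)$ is locally bounded there, the inequality extends to compactly
supported test functions in $W^{1,1}$. Thus $u$ is a supersolution in this set. We
show below that $U(\rho)\to\infty$ as $\rho\to\rho_*$. Set $u:=\infty$ for
$\rho\le\rho_*$. Then $u_k:=\min\{u,k\}$ is Lipschitz and is constant in a
neighborhood of $\{\rho\le\rho_*\}$. By Lemma~\ref{lem:cacc} and a partition of
unity, it is a supersolution in $B_4$.

Since $a=0$ on $[\rho_j',\rho_j]$, we have
\begin{equation}\label{eq:U}
U(\rho_j')\ge h_j\big(\rho_j^{2-n}W_j\big)^{\frac1{p-1}} .
\end{equation}
The integral of $\rho^{n-2}a$ over $(\rho_{j+1},\rho_j')$ is comparable to
$\rho_j^{n-2}h_j^{1+\alpha}$. With $\gamma:=\frac{q-1}{p-1}>1$ we therefore obtain
\begin{equation}\label{eq:W}
W_{j+1}\ge W_j+c\,h_j^{q+\alpha}\rho_j^{-(n-2)(\gamma-1)}W_j^\gamma .
\end{equation}

(a) Here $\rho_j=4h_j$, and the failure of \eqref{eq:gap} is equivalent to
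$q+\alpha\le(n-2)(\gamma-1)$. Thus \eqref{eq:W} gives
$W_{j+1}\ge W_j+cW_j^\gamma$. It follows that $W_j\to\infty$ for every $W_0>0$.
Once $c^{1/(\gamma-1)}W_j\ge e$, the logarithm of this quantity is multiplied by
at least $\gamma$ at each step. By \eqref{eq:U}, there is $c'>0$ such that
$U(\rho_j')\ge\exp(c'\gamma^j)$ for large $j$. The set
$\{\rho<\rho_j'\}\cap B_R$ has measure comparable to $2^{-j(n-1)}R$ for large $j$.
Hence $u\notin L^\ell(B_R)$ for every $\ell>0$, and
$\int_{B_R}u_k^\ell\,dx\to\infty$.

On the other hand, $P\le(\rho^{2-n}W)^{1/(p-1)}$. By induction on $j$, both $W_j$
and $U(\rho_j)$ tend to $0$ as $W_0\to0$. So $\essinf_{B_R}u\le\epsilon$ if $W_0$
is small.

(b) Now \eqref{eq:W} gives $W_{j+1}\ge c\,2^{-j(q+\alpha)}W_j^\gamma$. Choose
$b>2^{p-1}$ with $b^{\gamma-1}\ge2^{q+\alpha}$, and then $W_0$ with
$cW_0^{\gamma-1}\ge b$. By induction, $W_j\ge b^jW_0$. Thus
$U(\rho_j')\to\infty$ by \eqref{eq:U}. We have $u_k=k$ in $B_{1/2}$, while
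$\essinf_{B_1}u_k\le6\,U(\frac34)$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:B} and
Corollary~\ref{cor:doublePhase}]
Part (a) shows directly that \eqref{eq:gap} is necessary in
Corollary~\ref{cor:doublePhase}(3). For Theorem~\ref{thm:B}, take
$\alpha=\frac ns(q-p)$. By \eqref{eq:dp}, the function $\phi$ of
Proposition~\ref{prop:example} satisfies (A1-$s$), and it satisfies (A1) if $s=p$.

Suppose that \eqref{eq:gap} fails and let $\epsilon_0>0$. We use (a) with
$\epsilon=R$. Then $m\le2R$, so \eqref{eq:small} holds if $R$ is small, but
\eqref{eq:strong} fails as $k\to\infty$. In (b), with $R=1$, the left-hand side of
\eqref{eq:small} is bounded in $k$, and again \eqref{eq:strong} fails.
\end{proof}

The field $f$ in these examples is the gradient of a strictly convex integrand
comparable to $\phi$, so monotonicity or a variational structure would not enlarge
the range \eqref{eq:gap}. It is not the model field
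$(|\xi|^{p-2}+a(x)|\xi|^{q-2})\xi$, and we make no sharpness claim for that
particular equation.

We finish with the example announced in Remark~\ref{rem:R}. Let $1<p<q$. Define
$\phi(x,t):=t^q$ if $x_1<0$ and $t<1$, and $\phi(x,t):=t^p$ otherwise, and let
$f(x,\xi):=\phi(x,|\xi|)\,\xi/|\xi|^2$. Then $\phi$ satisfies (A0), (A1) and
(A1-$s$) for every $s$. For $\epsilon\in(0,1)$, let $u=u(x_1)$ be the continuous
function with $u(4R)=0$ and
\[
u'=-\epsilon^{\frac1{p-1}}\ \text{ for }x_1>0,\qquad
u'=-\epsilon^{\frac1{q-1}}\ \text{ for }x_1<0 .
\]
Since $f(x,\nabla u)=-\epsilon e_1$, this is a solution in $B_{4R}$, with
$0\le u\le8R$ and $|\nabla u|\le1$. We have
$\essinf_{B_R}u=3R\epsilon^{1/(p-1)}$, and $u\ge R\epsilon^{1/(q-1)}$ for
$x_1<-R$. Suppose that \eqref{eq:strong} holds for some $\ell_0>0$ with
$m=\essinf_{B_R}u+o(R)$. Dividing by $R$ and letting $R\to0$, we get
$\epsilon^{1/(q-1)}\lesssim\epsilon^{1/(p-1)}$. This is false for small
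$\epsilon$.

\end{document}
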